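\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{defn}{Definition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\G}{\ensuremath{\mathcal{G}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\lvl}{\mathrm{lvl}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\pr}[1]{\mbox{\slshape #1}}
\newcommand{\defL}{\pr{def}\,\mathcal{L}}
\newcommand{\defR}{\pr{def}\,\mathcal{R}}
\newcommand{\IL}{\mathcal{IL}}
\newcommand{\CIR}{\mathcal{CIR}}
\newcommand{\fork}{\rightrightarrows}
\newcommand{\occ}{\rightsquigarrow}
\newcommand{\ap}{\mathbin{@}}
\newcommand{\parag}[1]{\smallskip\noindent{\bf #1}\quad}

\title{Cut-elimination for recursive definitions without stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
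Logics that combine generic judgments with recursive definitions obtain
cut-elimination from a stratification condition that excludes logical
relations. Tiu's ground stratification admits such relations and is
known to give consistency for fragments of these logics, but whether it
gives cut-elimination has remained open. We show that it does not, even
for finite first-order definitions, and we identify a condition that
does. A definition is \emph{balanced} if there is no infinite sequence of
atoms in which an instance of each depends both positively and negatively
on the next. We prove that cut can be eliminated from the logic \G, with
$\nabla$-quantification, nominal abstraction, induction and co-induction,
for every balanced definition. We also prove that \G\ is consistent
whenever this condition holds for closed atoms, and so for every ground
stratified definition. Both results are exact: neither can be improved by
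any condition that looks only at signed dependencies. Balanced
definitions include logical relations whose type argument is guarded by
an inductive predicate, step-indexed relations, and mutual recursion
through an even number of negations.
\end{abstract}

\section{Introduction}

A logic of definitions allows an atomic judgment to be unfolded on either
side of a sequent. Since the clause $p\triangleq\neg p$ makes such a logic
inconsistent, some condition must be placed on definitions. We first
review the conditions that have been used and what is known about each.
We then describe the condition studied in this paper.

\subsection{Conditions based on levels}

\parag{(1) Strict stratification, cut-elimination}
McDowell and Miller \cite{MM00} assign a level to each predicate and
allow only predicates of lower level to the left of an implication in the
body of a clause. Under this condition Gacek, Miller and Nadathur
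\cite{GMN08} proved cut-elimination for the logic \G, which has the
$\nabla$-quantifier, also in the heads of clauses, and induction over
natural numbers. They later extended the logic and the theorem with
nominal abstraction and with general induction and co-induction
\cite{GMN11}. The condition rejects Tait's reducibility predicate, whose
clause for function types is
\begin{equation}\label{eq:red}
\pr{red}\ (\pr{arr}\ A\ B)\ E\ \triangleq\
\forall u.\ \pr{red}\ A\ u\supset \pr{red}\ B\ (E\ap u).
\end{equation}
Extending cut-elimination to such definitions is posed as a problem in
\cite[Section~9.1]{Gacek09}.

\parag{(2) Ground stratification, consistency}
Tiu \cite{Tiu12} assigns levels to closed atoms instead, so that
(\ref{eq:red}) is accepted. For a logic with natural number induction he
proves consistency and a partial cut-elimination result that yields head
normal forms. Guermond and Nadathur \cite{GN25,GN26} add inductive
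definitions, and Guermond \cite{Guermond26} adds $\nabla$. The
consistency proofs in \cite{Tiu12,GN25,Guermond26} pass to an infinitary
logic without eigenvariables. Cut-elimination for the logic itself is
described as elusive in \cite{GN25}, and even consistency is left open in
\cite{Guermond26} once co-induction and nominal abstraction are present.

\subsection{Replacing levels by signs}

We show that ground stratification does not imply cut-elimination
(Theorem~\ref{thm:counter}). The reason is that an eigenvariable can be
analyzed forever: hypotheses may describe it as an infinite term, on which
a recursion through negation produces a version of Yablo's paradox. A
suitable condition must therefore take instantiation into account.

On the other hand, it need not forbid all recursion through negation. Say
that one atom \emph{forks} to another if it depends on it both positively
and negatively. We call a definition \emph{balanced} if forking,
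interleaved with instantiation, cannot go on forever. We call it
\emph{ground balanced} if forking cannot go on forever among closed
atoms; this second notion adapts the order-consistency of logic programs
\cite{Sato90,Fages94}. For the full logic of \cite{GMN11} we prove the
following.
\begin{itemize}
\item Cut can be eliminated for every balanced definition
(Theorem~\ref{thm:cut}). This class properly contains the strictly
stratified definitions.
\item The logic is consistent for every ground balanced definition
(Theorem~\ref{thm:cons}). This class properly contains the ground
stratified definitions.
\item A definition is balanced \emph{if and only if} cut can be eliminated
for all definitions whose dependencies it simulates, and it is ground
balanced \emph{if and only if} all of these are consistent
(Theorem~\ref{thm:exact}).
\end{itemize}

\subsection{An outline of the paper}

Section~\ref{sec:logic} presents the logic and the two conditions.
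Section~\ref{sec:meta} proves cut-elimination and consistency by a single
model construction. Section~\ref{sec:limits} gives the counterexamples and
the converses, and Section~\ref{sec:examples} illustrates the definitions
that are now covered. The last two sections discuss related work and the
questions that remain.

\section{A logic with balanced definitions}\label{sec:logic}

We use the formulation of \G\ from \cite{GMN11}, in which substitutions may
contain nominal constants. The raising used in \cite{GMN08} is a device
for enumerating such substitutions.

\subsection{The basic syntax}

Terms are simply typed $\lambda$-terms, taken modulo
$\alpha\beta\eta$-conversion. The type $o$ of formulas does not occur in
the types of variables or of arguments of predicates. Each type without
$o$ has infinitely many \emph{nominal constants}. Formulas are built from
atoms using $\top,\bot,\land,\lor,\supset,\forall,\exists$ and $\nabla$,
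and $\neg B$ abbreviates $B\supset\bot$. A \emph{signature} $\Sigma$ is a
finite set of variables. An expression is \emph{over} $\Sigma$ if its free
variables are in $\Sigma$. It is \emph{closed} if it has no free
variables; it may still contain nominal constants.

The scope of a nominal constant is a single formula, so we identify
formulas that differ by a type-preserving permutation of nominal
constants. A substitution $\theta:\Sigma\to\Sigma'$ assigns a term over
$\Sigma'$ to each variable in $\Sigma$, and is also taken up to
permutation. To form $B\theta$, we first rename the nominal constants of
$B$ away from those of $\theta$ and then substitute. The composite
$\theta\rho$ is formed by applying $\rho$ in this way to the tuple of terms
in $\theta$. Choosing representatives with no nominal constants in common
shows that $(B\theta)\rho=B(\theta\rho)$. The notation $C[t/x]$ stands for
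ordinary substitution, in which $C$ and $t$ may share nominal constants.

The \emph{components} of a formula over $\Sigma$ are as follows. Those of
$B_1\land B_2$, $B_1\lor B_2$ and $B_1\supset B_2$ are $B_1$ and $B_2$.
Those of $\forall x.C$ and $\exists x.C$ are the formulas $C[t/x]$ with
$t$ over $\Sigma$. The only component of $\nabla x.C$ is $C[a/x]$, where
$a$ is a nominal constant not in $C$. If $B$ is $\forall x.C$ or
$\exists x.C$ and $h\notin\Sigma$, we write $B^h$ for $C[h\,\vec c/x]$,
where $\vec c$ lists the nominal constants of $C$. This is a component of
$B$ over $\Sigma,h$.

\begin{lemma}\label{lem:comp}
Let $B$ be over $\Sigma$ and let $\theta:\Sigma\to\Sigma'$.
\begin{enumerate}
\item[(a)] If $B'$ is a component of $B$, then $B'\theta$ is a component
of $B\theta$, on the same side if the connective is binary.
\item[(b)] If $B$ begins with $\forall$ or $\exists$, then every component
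of $B\theta$ is $B^h\theta'$ for some extension $\theta'$ of $\theta$ to
$h$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), rename the nominal constants of $B$ and $B'$ together away from
$\theta$. For (b), take $\vec c$ away from $\theta$. The component
determined by $t$ is obtained by sending $h$ to $\lambda\vec c.\,t$, a
term in which no member of $\vec c$ occurs.
\end{proof}

A sequent has the form $\Sigma:\Gamma\vdash C$, where $\Gamma$ is a finite
set and all formulas are over $\Sigma$. The core rules appear in
Figure~\ref{fig:core}, with $\Sigma$ omitted where it does not change. A
comma denotes union, so a left rule may retain its principal formula. The
identity rule for compound formulas is derivable without cut by the usual
expansion.

\begin{figure}[t]
\begin{gather*}
\frac{}{\Gamma,A\vdash A}\ \pr{id}\qquad
\frac{\Gamma\vdash B\quad\Gamma,B\vdash C}{\Gamma\vdash C}\ \pr{cut}\qquad
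\frac{}{\Gamma,\bot\vdash C}\ \bot\mathcal L\qquad
\frac{}{\Gamma\vdash\top}\ \top\mathcal R\\[6pt]
\frac{\Gamma,B'\vdash C}{\Gamma,B\vdash C}\
 {\land}\mathcal L,\forall\mathcal L,\nabla\mathcal L\qquad
\frac{\Gamma\vdash B'}{\Gamma\vdash B}\
 {\lor}\mathcal R,\exists\mathcal R,\nabla\mathcal R\qquad
\frac{\Gamma\vdash B_1\quad\Gamma\vdash B_2}{\Gamma\vdash B_1\land B_2}\
 {\land}\mathcal R\\[6pt]
\frac{\Gamma,B_1\vdash C\quad\Gamma,B_2\vdash C}{\Gamma,B_1\lor B_2\vdash C}\
 {\lor}\mathcal L\qquad
\frac{\Gamma\vdash B_1\quad\Gamma,B_2\vdash C}{\Gamma,B_1\supset B_2\vdash C}\
 {\supset}\mathcal L\qquad
\frac{\Gamma,B_1\vdash B_2}{\Gamma\vdash B_1\supset B_2}\
 {\supset}\mathcal R\\[6pt]
\frac{\Sigma,h:\Gamma,B^h\vdash C}{\Sigma:\Gamma,B\vdash C}\ \exists\mathcal L\qquad
\frac{\Sigma,h:\Gamma\vdash B^h}{\Sigma:\Gamma\vdash B}\ \forall\mathcal R
\end{gather*}
\caption{The core rules. Here $A$ is an atom, the main connective of $B$ is
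the one named by the rule (if any), and $B'$ is a component of $B$.}
\label{fig:core}
\end{figure}

\subsection{Definitions, induction and co-induction}

A \emph{definition} $\D$ is a possibly infinite set of clauses
$\forall\vec x.(\nabla\vec z.H)\triangleq B$. Here $H$ is an atom, no
nominal constants occur, and the free variables of $B$ are free in
$\nabla\vec z.H$. We replace $\vec z$ by distinct nominal constants, so
that the head $H$ and the body $B$ are formulas over $\vec x$. We write
$A\rhd B'$ if $A=H\sigma$ and $B'=B\sigma$ for some clause and some
substitution $\sigma$. Clearly $A\rhd B'$ implies
$A\theta\rhd B'\theta$. In displayed clauses, capital letters are
universally quantified variables.

Each predicate is \emph{plain}, \emph{inductive} or \emph{co-inductive}. A
co-inductive predicate $p$ has a single clause, with head $p\,\vec x$. In
the bodies of the clauses for an inductive or co-inductive $p$, some
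occurrences of $p$ are \emph{marked}. A marked occurrence must be
positive, that is, it must lie in the antecedents of an even number of
implications. We write $B[S]$ for the result of replacing the marked
occurrences by $S$, and $\overline B$ for the result of erasing the marks.
Sequents contain no marks. The usual rules arise when all occurrences of
$p$ are marked, as they are in our examples unless we say otherwise.

\begin{figure}[t]
\begin{gather*}
\frac{\{\Sigma':\Gamma\theta,\overline B\vdash C\theta\ \mid\
 \theta:\Sigma\to\Sigma',\ A\theta\rhd B\}}{\Sigma:\Gamma,A\vdash C}\ \defL
\qquad
\frac{\Gamma\vdash\overline B}{\Gamma\vdash A}\ \defR,\ A\rhd B\\[6pt]
\frac{\Inv(p,S)\qquad\Gamma,S\,\vec t\vdash C}{\Gamma,p\,\vec t\vdash C}\
 \IL,\ p\mbox{ inductive}\qquad
\frac{\Inv(p,S)\qquad\Gamma\vdash S\,\vec t}{\Gamma\vdash p\,\vec t}\
 \CIR,\ p\mbox{ co-inductive}
\end{gather*}
\caption{Rules for definitions}
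\label{fig:def}
\end{figure}

The remaining rules are in Figure~\ref{fig:def}. The invariant $S$ is a
closed term of the type of $p$ without nominal constants. For inductive
$p$, the set $\Inv(p,S)$ contains the sequent
$\vec x:B[S]\vdash S\,\vec u$ for each clause with head $p\,\vec u$ and
body $B$. For co-inductive $p$, it consists of
$\vec x:S\,\vec x\vdash B[S]$. Derivations are well-founded trees. The
logic is \emph{consistent} if $\vdash\bot$ is not derivable.

Natural number induction is $\IL$ for the clauses
$\pr{nat}\ z\triangleq\top$ and
$\pr{nat}\ (s\,N)\triangleq\pr{nat}\ N$. Nominal abstraction is given by
the plain clauses
$\forall F.(\nabla\vec z.\,F\unrhd F\,\vec z)\triangleq\top$, and equality
is the case in which $\vec z$ is empty.

\begin{lemma}\label{lem:subst}
If $\Sigma:\Gamma\vdash C$ is derivable, $\theta:\Sigma\to\Sigma'$ and
$\Gamma\theta\subseteq\Delta$, then $\Sigma':\Delta\vdash C\theta$ is
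derivable. The same holds for derivability without cut.
\end{lemma}
\begin{proof}
By induction on the derivation, applying the same last rule. For
$\forall\mathcal R$ and $\exists\mathcal L$ use Lemma~\ref{lem:comp}(b),
and for the other core rules use Lemma~\ref{lem:comp}(a). For $\defL$, the
new premise indexed by $\rho$ is a weakening of the old premise indexed by
$\theta\rho$. The case of $\defR$ uses the stability of $\rhd$, and the
premises $\Inv(p,S)$ are left unchanged.
\end{proof}

In particular, to use $\defL$ it is enough to derive the premises for a
complete set of unifiers.

\subsection{Dependencies and balance}

A body such as $\pr{nat}\ X\land B$ depends on $B$ only when $X$ is a
numeral. To exploit this, we let a definition designate a possibly empty
set of \emph{guard predicates}. A \emph{guard formula} is built from $\top$
and atoms with guard predicates using $\land,\lor,\exists$ and $\nabla$.
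Each guard predicate must be either plain with all bodies $\top$, or
inductive with guard formulas as bodies. Thus equality, nominal
abstraction and inductive Horn predicates may be guards. A guard formula
$G$ is \emph{true} if $\vdash\overline G$ is derivable by right rules
alone. Truth is preserved by substitution.

\begin{defn}
Fix a signature. For $\epsilon\in\{+,-\}$, the relation
$B\occ^\epsilon A$ between formulas and atoms is defined by recursion on
$B$, ignoring marks. For an atom we have only $A\occ^+A$. Otherwise
$B\occ^\epsilon A$ holds if $B'\occ^\epsilon A$ for a component $B'$ of
$B$, with two exceptions:
\begin{enumerate}
\item the sign is reversed for the antecedent of an implication;
\item the component $B'$ of $G\land B'$ or $G\supset B'$ is disregarded if
$G$ is a guard formula that is not true.
\end{enumerate}
There is an \emph{edge} $A\to^\epsilon A'$ if $A\rhd B$ and
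$B\occ^\epsilon A'$ for some $B$. We write $A\Rightarrow^\epsilon A'$ if
there is a possibly empty path from $A$ to $A'$ whose signs have product
$\epsilon$. There is a \emph{fork} $A\fork A'$ if both
$A\Rightarrow^+A'$ and $A\Rightarrow^-A'$.
\end{defn}

By Lemma~\ref{lem:comp}(a), all these relations are preserved by
substitution.

\begin{defn}
A \emph{descent} is an infinite sequence of atoms $A_i$ over $\Sigma_i$ and
substitutions $\theta_i:\Sigma_i\to\Sigma_{i+1}$ such that
$A_i\theta_i\fork A_{i+1}$ for all $i\ge0$. A definition is
\emph{balanced} if it has no descent. It is \emph{ground balanced} if it
has no descent in which every $\Sigma_i$ is empty.
\end{defn}

Every fork involves a negative edge. A definition is therefore balanced if
it has a \emph{measure}: an assignment of ordinals to atoms that does not
increase under substitution or along edges, and that decreases along
negative edges.

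To compare balance with stratification, suppose that an ordinal $\lvl(A)$
is given for each closed atom. Put $\lvl(\top)=\lvl(\bot)=0$ and
$\lvl(B\supset C)=\max(\lvl(B)+1,\lvl(C))$, and let the level of any other
closed formula be the supremum of the levels of its components. A
definition is \emph{ground stratified} if, for some such assignment,
$\lvl(\overline B)\le\lvl(A)$ whenever $A\rhd B$ over the empty signature.
It is \emph{strictly stratified} if, moreover, $\lvl(A)$ depends only on
the predicate of $A$.

\begin{lemma}\label{lem:strat}
A ground stratified definition is ground balanced. It is balanced if, for
each atom with an outgoing negative edge, all closed instances of that
atom have the same level. In particular, a strictly stratified definition
is balanced.
\end{lemma}
\begin{proof}
Over the empty signature, induction on $B$ shows that $B\occ^\epsilon A$
implies $\lvl(A)\le\lvl(\overline B)$, strictly if $\epsilon$ is $-$. So
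forks between closed atoms lower the level. For the second claim, let
$\ell(A)$ be the supremum of $\lvl(A\sigma)+1$ over the closed instances
$A\sigma$, which exist because every type has nominal constants. This does
not increase under substitution or along edges. If $A\to^-A'$ and the
closed instances of $A$ have level $\lambda$, then
$\ell(A')\le\lambda<\ell(A)$. Hence $\ell$ is a measure.
\end{proof}

\section{Cut-elimination and consistency for \G}\label{sec:meta}

We follow the semantic approach to cut-elimination
\cite{Schutte60,Okada02}. The cut-free rules provide a lower and an upper
bound for the meaning of each atom, and cut is eliminable if the
definition has a model between these bounds. The difficulty is to find
that model, since unfolding is not monotone and no ordering of the atoms
is available. We will shrink the bounds until they meet.

\subsection{Frames and forcing}

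A \emph{frame} is a partially ordered set of worlds, with a signature
$\Sigma_w$ for each world and a substitution
$\theta_{wv}:\Sigma_w\to\Sigma_v$ for each $w\le v$. We require that
$\theta_{ww}$ be the identity and that $\theta_{wv}\theta_{vu}=\theta_{wu}$.
For $B$ over $\Sigma_w$ we write $B_v$ for $B\theta_{wv}$. A frame also has
a \emph{covering} relation $w\lhd X$ between worlds and upward closed sets
of worlds, subject to three conditions:
\begin{enumerate}
\item[(C1)] if $w\in X$ then $w\lhd X$;
\item[(C2)] if $w\lhd X$ and $w\le v$ then $v\lhd X$;
\item[(C3)] if $w\lhd X$, and $v\lhd X'$ for all $v\in X$ with $v\ge w$,
then $w\lhd X'$.
\end{enumerate}
A property of worlds $v\ge w$ that is inherited by later worlds holds
\emph{locally at $w$} if the set of worlds that have it covers $w$. By
(C1)--(C3), holding locally is preserved by weakening the property, by
finite conjunctions and by moving to a later world, and what holds locally
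at each world of a cover of $w$ holds locally at $w$.

A \emph{position} is a pair $(w,A)$ with $A$ an atom over $\Sigma_w$. A set
$X$ of positions is \emph{persistent} if $(w,A)\in X$ implies
$(v,A_v)\in X$ for all $v\ge w$. Its \emph{closure} $\widehat X$ then
consists of the $(w,A)$ such that $(v,A_v)\in X$ locally at $w$. A
\emph{valuation} is a persistent set that equals its closure. Valuations
form a complete lattice in which meets are intersections and joins are
closures of unions. For persistent $X$ and $P$ and a valuation $J$, we
have
\begin{equation}\label{eq:closure}
X\cap P\subseteq J\quad\mbox{implies}\quad\widehat X\cap P\subseteq J,
\end{equation}
because $(v,A_v)\in X\cap P$ holds locally at $w$ whenever
$(w,A)\in\widehat X\cap P$.

Given valuations $I$ and $Y$, we define $w\Vdash_{I,Y}B$ by recursion on
the number of connectives in $B$.
\begin{itemize}
\item An unmarked atom $A$ is forced if $(w,A)\in I$, and a marked one if
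$(w,\overline A)\in Y$.
\item $\top$ is always forced, and $\bot$ is forced if $w\lhd\emptyset$.
\item A formula beginning with $\land$ or $\nabla$ is forced if all its
components are.
\item $B_1\supset B_2$ is forced if every $v\ge w$ that forces $(B_1)_v$
forces $(B_2)_v$.
\item A universal formula $B$ is forced if every $v\ge w$ forces every
component of $B_v$.
\item A formula $B$ beginning with $\lor$ or $\exists$ is forced if,
locally at $w$, $v$ forces some component of $B_v$.
\end{itemize}
Induction on $B$, using Lemma~\ref{lem:comp}(a), shows that forcing is
persistent and \emph{local}: if $v$ forces $B_v$ locally at $w$, then $w$
forces $B$. We write $\Vdash_I$ for $\Vdash_{I,I}$. A sequent
$\Sigma:\Gamma\vdash C$ is \emph{valid under $I$} if
$w\Vdash_I\Gamma\theta$ implies $w\Vdash_IC\theta$ for all $w$ and all
$\theta:\Sigma\to\Sigma_w$.

Let $\Phi(I,Y)$ be the closure of the set of positions $(w,A)$ such that
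$A\rhd B$ and $w\Vdash_{I,Y}B$ for some $B$. Marked occurrences are
positive, so $\Phi$ is monotone in $Y$. Furthermore, the part of
$\Phi(I,Y)$ that concerns a predicate $p$ depends only on $I$ and on the
part of $Y$ that concerns $p$.

The next definition lists what we need from the initial bounds.

\begin{defn}
Let $L_0\subseteq U_0$ be valuations. A world $v$ is \emph{settled} if
$L_0$ and $U_0$ agree at all worlds $u\ge v$. The interval $[L_0,U_0]$ is
a \emph{box} if the following hold for all $I$ and $Y$ in it.
\begin{enumerate}
\item[(B1)] $\Phi(I,Y)\in[L_0,U_0]$.
\item[(B2)] If $G$ is a guard formula and $w\Vdash_{I,Y}G$, then locally
at $w$ either $G_v$ is true or $v$ is settled.
\item[(B3)] Suppose that the sequents in $\Inv(p,S)$ are valid under $I$.
If $p$ is inductive, then $(w,p\,\vec t)\in L_0$ implies
$w\Vdash_IS\,\vec t$. If $p$ is co-inductive, then $w\Vdash_IS\,\vec t$
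implies $(w,p\,\vec t)\in U_0$.
\end{enumerate}
\end{defn}

Fix a box. For $I$ in it, let $T(I)$ be the fixed point of
$Y\mapsto\Phi(I,Y)$ within the box that is greatest on the co-inductive
predicates and least on the others. It is reached by transfinite
iteration. On co-inductive predicates we start from $U_0$ and take meets
at limit stages, and on the others we start from $L_0$ and take joins.

\subsection{Constructing a model}

A \emph{signing} is a pair $(P,N)$ of persistent sets of positions,
possibly overlapping, such that at each world positive edges lead from $P$
to $P$ and from $N$ to $N$, while negative edges lead from $P$ to $N$ and
from $N$ to $P$. Given a signing, we write $I\sqsubseteq J$ if
$I\cap P\subseteq J$ and $J\cap N\subseteq I$. Exchanging $P$ and $N$
gives a signing with the reverse relation.

\begin{lemma}\label{lem:mono}
For every signing and all $I,J$ in the box, $I\sqsubseteq J$ implies
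$T(I)\sqsubseteq T(J)$.
\end{lemma}
\begin{proof}
Say that $B$ \emph{fits} $(P,N)$ at $w$ if, for all $v\ge w$,
$B_v\occ^+A$ implies $(v,A)\in P$ and $B_v\occ^-A$ implies $(v,A)\in N$.
We prove the following by induction on $B$, for all signings at once: if
$I\sqsubseteq J$ and $Y\sqsubseteq Z$ are in the box, $B$ fits $(P,N)$ at
$w$, and $w\Vdash_{I,Y}B$, then $w\Vdash_{J,Z}B$.

For atoms this is the definition of $\sqsubseteq$. Suppose that $B$ is not
of the form $G\land B'$ or $G\supset B'$ with $G$ a guard formula. Then
each component of $B_v$ fits $(P,N)$ at $v$, except that an antecedent
fits $(N,P)$. The claim follows from the induction hypothesis and the
forcing clause for $B$.

If $B$ is $G\land B'$, the induction hypothesis gives $w\Vdash_{J,Z}G$;
put $v=w$. If $B$ is $G\supset B'$, take any $v\ge w$ with
$v\Vdash_{J,Z}G_v$; the induction hypothesis for $(N,P)$ gives
$v\Vdash_{I,Y}G_v$. In both cases $v$ forces $G_v$ and $B'_v$ under $I,Y$,
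and we must show $v\Vdash_{J,Z}B'_v$. By (B2) and locality, it suffices to
show $u\Vdash_{J,Z}B'_u$ for those $u\ge v$ at which $G_u$ is true or
which are settled. In the first case $B'_u$ fits $(P,N)$ at $u$, and the
induction hypothesis applies. In the second, all valuations in the box
force the same formulas at $u$. This proves the claim.

Now if $(w,A)\in P$ and $A\rhd B$, then $B$ fits $(P,N)$ at $w$. The claim
and (\ref{eq:closure}) give $\Phi(I,Y)\cap P\subseteq\Phi(J,Z)$. Exchanging
$P$ and $N$, we obtain $\Phi(I,Y)\sqsubseteq\Phi(J,Z)$. The relation
$\sqsubseteq$ can be checked predicate by predicate, and it is preserved
by meets and, by (\ref{eq:closure}), by joins. It therefore holds between
corresponding stages of the iterations that define $T(I)$ and $T(J)$.
\end{proof}

\begin{lemma}[Fixed point]\label{lem:fix}
Suppose that the definition is balanced, or that it is ground balanced and
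every $\Sigma_w$ is empty. Then $T$ has a fixed point in the box.
\end{lemma}
\begin{proof}
Consider the nonempty subintervals of the box that $T$ maps into
themselves. The intersection of a chain $[L_i,U_i]$ of these is
$[\bigvee L_i,\bigwedge U_i]$, which is again such an interval. By Zorn's
lemma there is a minimal one, $[L,U]$. The smallest interval containing
its image is also mapped into itself, and so
\begin{equation}\label{eq:hull}
L=\bigwedge_{J\in[L,U]}T(J),\qquad U=\bigvee_{J\in[L,U]}T(J).
\end{equation}
It suffices to show that $L=U$. Suppose not. Then we can choose
$(w,A)\in U\setminus L$ such that no $(v,A')\in U\setminus L$ has $v\ge w$
and $A_v\fork A'$; otherwise, repeated choices would produce a descent of
the kind we have excluded. Put
\[
P=\{(v,A')\mid v\ge w,\ A_v\Rightarrow^+A'\},\qquad
N=\{(v,A')\mid v\ge w,\ A_v\Rightarrow^-A'\}.
\]
This is a signing, $(w,A)\in P$, and $U\cap P\cap N\subseteq L$ by the
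choice of $(w,A)$.

Let $E$ be the set of $I\in[L,U]$ with $U\cap P\subseteq I$ and
$I\cap N\subseteq L$. By (\ref{eq:closure}), it contains the closure of
$L\cup(U\cap P)$ and is closed under nonempty joins. It is also closed
under nonempty meets and contains everything between two of its members.
Hence $E$ is a nonempty interval.

Let $I\in E$. Every $J\in[L,U]$ satisfies $J\sqsubseteq I$, so
Lemma~\ref{lem:mono} gives $T(J)\cap P\subseteq T(I)$ and
$T(I)\cap N\subseteq T(J)$. By (\ref{eq:hull}) and (\ref{eq:closure}), it
follows that $U\cap P\subseteq T(I)$ and $T(I)\cap N\subseteq L$. Thus $T$
maps $E$ into itself, and $E=[L,U]$ by minimality. But then $L\in E$, so
$(w,A)\in U\cap P\subseteq L$, a contradiction.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
If $\Phi(I,I)=I$, then every rule other than $\IL$ and $\CIR$ preserves
validity under $I$. If $I$ is a fixed point of $T$ in a box, then every
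derivable sequent is valid under $I$.
\end{lemma}
\begin{proof}
Let $w$ force $\Gamma\theta$, where $\Gamma$ is the whole antecedent of
the conclusion of a rule. The rules \pr{id} and \pr{cut} are immediate.
The rules for the propositional connectives and $\nabla$, and the rules
$\forall\mathcal L$ and $\exists\mathcal R$, follow from the forcing
clauses, persistence, locality and Lemma~\ref{lem:comp}(a). For
$\forall\mathcal R$ and $\exists\mathcal L$ with principal formula $B$,
each component of $(B\theta)_v$ is $B^h\theta'$ for an extension $\theta'$
of $\theta\theta_{wv}$. We use the premise at $v$ and $\theta'$, and then
locality in the case of $\exists\mathcal L$.

The rule $\defR$ is sound because $\Phi(I,I)\subseteq I$. For $\defL$, the
inclusion $I\subseteq\Phi(I,I)$ shows that locally at $w$ there is a $B$
with $(A\theta)_v\rhd B$ and $v\Vdash_IB$. The premise indexed by
$\theta\theta_{wv}$ and $B$ gives $v\Vdash_I(C\theta)_v$, and locality
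applies.

Now let $T(I)=I$, so that $\Phi(I,I)=I$, and let the sequents in
$\Inv(p,S)$ be valid. Let $Z$ be the valuation that agrees with $I$ except
on $p$, where it consists of the $(w,p\,\vec t)$ with
$w\Vdash_IS\,\vec t$. Induction on $B$ shows that $w\Vdash_{I,Z}B$ if and
only if $w\Vdash_IB[S]$, when only occurrences of $p$ are marked in $B$.
The inclusions that follow concern only $p$.

If $p$ is inductive, the validity of $\Inv(p,S)$ gives
$\Phi(I,Z)\subseteq Z$. By (B3), $Y=I\cap Z$ is in the box, and
$\Phi(I,Y)\subseteq\Phi(I,I)\cap\Phi(I,Z)\subseteq Y$. By leastness,
$I=T(I)\subseteq Y\subseteq Z$, which justifies $\IL$. If $p$ is
co-inductive, we have $Z\subseteq\Phi(I,Z)$. By (B3), $Y=I\vee Z$ is in the
box, and $Y\subseteq\Phi(I,Y)$. Hence $Z\subseteq Y\subseteq T(I)=I$, which
justifies $\CIR$.
\end{proof}

\subsection{The frame of contexts}

It remains to build a frame and a box from the cut-free rules. A world is
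a finite sequence
\[
(\Sigma_0:\Gamma_0),\ \theta_1,\ (\Sigma_1:\Gamma_1),\ \ldots,\ \theta_n,\
(\Sigma_n:\Gamma_n)\qquad(n\ge0)
\]
with $\theta_i:\Sigma_{i-1}\to\Sigma_i$ and
$\Gamma_{i-1}\theta_i\subseteq\Gamma_i$. Its last entry is written
$(\Sigma_w:\Gamma_w)$. Worlds are ordered by extension, and $\theta_{wv}$
is the composite of the added substitutions. Keeping the whole history in
a world matters: it lets Lemma~\ref{lem:fix} treat one atom differently in
different worlds with the same context.

We write $w\vdash_0C$ if $\Sigma_w:\Gamma_w\vdash C$ has a cut-free
derivation. This relation is persistent by Lemma~\ref{lem:subst}. Define
$w\lhd X$ to mean that, for every $v\ge w$ and every $C$ over $\Sigma_v$,
\[
\mbox{if $u\vdash_0C_u$ for all $u\in X$ with $u\ge v$, then $v\vdash_0C$.}
\]
Conditions (C1) and (C2) are immediate, and (C3) follows by applying the
definition twice. The definition also makes $\vdash_0$ local. Let $U_0$ be
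the valuation $\{(w,A)\mid w\vdash_0A\}$, and let $L_0$ be the closure of
$\{(w,A)\mid A\in\Gamma_w\}$. By \pr{id}, $L_0\subseteq U_0$.

\begin{lemma}\label{lem:left}
Let $B\in\Gamma_w$. In each of the following cases, the stated property of
$v$ holds locally at $w$.
\begin{enumerate}
\item[(a)] If $B$ begins with $\land$, $\forall$ or $\nabla$ and has the
component $B'$, or if $B$ is $B_1\supset B'$ and $w\vdash_0B_1$, then
$B'_v\in\Gamma_v$.
\item[(b)] If $B$ is $\bot$ or begins with $\lor$ or $\exists$, then
$\Gamma_v$ contains a component of $B_v$.
\item[(c)] If $B$ is an atom, then $\overline{B'}\in\Gamma_v$ for some $B'$
with $B_v\rhd B'$.
\item[(d)] If $B$ is $p\,\vec t$ with $p$ inductive, and the sequents in
$\Inv(p,S)$ have cut-free derivations, then
$(S\,\vec t)_v\in\Gamma_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v\ge w$, and suppose that $u\vdash_0C_u$ for all $u\ge v$ with the
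property. To derive $\Sigma_v:\Gamma_v\vdash C$, apply the corresponding
left rule to $B_v$ and retain that formula. The first premise of
${\supset}\mathcal L$ and the premises $\Inv(p,S)$ are derivable by
assumption. Every other premise is $\Sigma_u:\Gamma_u\vdash C_u$ for a
one-step extension $u$ of $v$ that has the property.
\end{proof}

\begin{lemma}\label{lem:reflect}
Let $I,Y\in[L_0,U_0]$. (a) If $\overline B\in\Gamma_w$, then
$w\Vdash_{I,Y}B$. (b) If $w\Vdash_{I,Y}B$, then $w\vdash_0\overline B$.
\end{lemma}
\begin{proof}
We prove both parts by induction on the number of connectives. For atoms
they follow from the bounds on $I$ and $Y$, and $\top$ is trivial.

For (a), the cases of $\bot$, $\lor$ and $\exists$ follow from
Lemma~\ref{lem:left}(b) and the induction hypothesis. For $\land$,
$\nabla$ and $\forall$, Lemma~\ref{lem:left}(a), the induction hypothesis
and locality show that each $v\ge w$ forces each component of $B_v$. For
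$B_1\supset B_2$, let $v\ge w$ force $(B_1)_v$. Part (b) for $B_1$ allows
us to apply Lemma~\ref{lem:left}(a) at $v$, and $v$ forces $(B_2)_v$ by
part (a) for $B_2$ and locality.

For (b), the cases of $\land$ and $\nabla$ use the right rule. Those of
$\bot$, $\lor$ and $\exists$ use the locality of $\vdash_0$, after the
right rule in the last two cases. For $B_1\supset B_2$, extend $w$ by
adding $\overline{B_1}$ to the context. The new world forces $B_1$ by part
(a), so it forces $B_2$ and derives $\overline{B_2}$; now use
${\supset}\mathcal R$. For a universal $B$, extend $w$ by adding a new
variable $h$. The new world forces $B^h$ and so derives it; now use
$\forall\mathcal R$.
\end{proof}

Lemma~\ref{lem:reflect} has the following consequence.
\begin{equation}\label{eq:valid}
\mbox{A sequent that is valid under some $I\in[L_0,U_0]$ has a cut-free
derivation.}
\end{equation}
To see this for $\Sigma:\Gamma\vdash C$, apply both parts of the lemma at
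the one-element world $(\Sigma:\Gamma)$.

\begin{lemma}\label{lem:box}
The interval $[L_0,U_0]$ is a box.
\end{lemma}
\begin{proof}
\emph{(B1).} Lemmas~\ref{lem:left}(c) and~\ref{lem:reflect}(a) give
$L_0\subseteq\Phi(I,Y)$. Lemma~\ref{lem:reflect}(b) and $\defR$ give
$\Phi(I,Y)\subseteq U_0$.

\emph{(B3).} By (\ref{eq:valid}), the sequents in $\Inv(p,S)$ have cut-free
derivations. For inductive $p$, use Lemmas~\ref{lem:left}(d)
and~\ref{lem:reflect}(a) and locality. For co-inductive $p$, use
Lemma~\ref{lem:reflect}(b) and $\CIR$.

\emph{(B2).} Let $K$ be the upward closed set of worlds whose context
contains an atom with an inductive predicate. We first show that these
worlds are settled, by using induction to simulate a cut (compare
\cite{BBK09}). Let $p\,\vec t\in\Gamma_w$ with $p$ inductive, and let
$w\vdash_0A$, where $A$ has predicate $q$. Take
$S=\lambda\vec x.\forall\vec y.(q\,\vec y\supset q\,\vec y)$. The sequents
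in $\Inv(p,S)$ are derivable by $\forall\mathcal R$, ${\supset}\mathcal R$
and \pr{id}. By Lemma~\ref{lem:left}(d), and then repeated uses of
Lemma~\ref{lem:left}(a), the context locally contains
$\forall\vec y.(q\,\vec y\supset q\,\vec y)$, then $(A\supset A)_v$, and
then $A_v$. So $(w,A)\in L_0$.

In view of Lemma~\ref{lem:reflect}(b), it now suffices to prove the
following. Suppose that $G$ is a guard formula, that
$\Sigma:\Gamma\vdash G$ has a cut-free derivation, and that
$\theta:\Sigma\to\Sigma_w$ satisfies $\Gamma\theta\subseteq\Gamma_w$. Then
locally at $w$ either $(G\theta)_v$ is true or $v\in K$. We use induction
on the derivation.

If the last rule is $\IL$, or is \pr{id} for an inductive predicate, then
$w\in K$. If it is \pr{id} for a plain guard predicate, then
Lemma~\ref{lem:left}(c) shows that $(G\theta)_v\rhd\top$ holds locally. If
it is a right rule, then it is one of $\top\mathcal R$,
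${\land}\mathcal R$, ${\lor}\mathcal R$, $\exists\mathcal R$,
$\nabla\mathcal R$ and $\defR$. Its finitely many premises have the same
antecedent and have guard formulas as succedents. We intersect the covers
given by the induction hypothesis and apply the same rule.

Any other last rule is a left rule. We apply
Lemma~\ref{lem:left}(a)--(c) to the $\theta$-instance of its principal
formula, using Lemma~\ref{lem:subst} on the first premise in the case of
${\supset}\mathcal L$. This shows that locally at $w$ there are a premise
$\Sigma':\Gamma'\vdash G'$ and a substitution $\rho:\Sigma'\to\Sigma_v$
with $\Gamma'\rho\subseteq\Gamma_v$ and $G'\rho=(G\theta)_v$. For
$\exists\mathcal L$, $\rho$ comes from Lemma~\ref{lem:comp}(b). For
$\defL$, the premise is indexed by $\theta\theta_{wv}$ and $\rho$ is the
identity. In the remaining cases $\rho$ is $\theta\theta_{wv}$. The
induction hypothesis and (C3) complete the proof.
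\end{proof}

We can now draw the two conclusions of this section.

\begin{theorem}\label{thm:cut}
For a balanced definition, every sequent derivable in \G\ has a cut-free
derivation.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:box} and~\ref{lem:fix}, $T$ has a fixed point $I$ in
$[L_0,U_0]$. A derivable sequent is valid under $I$ by
Lemma~\ref{lem:sound}, and (\ref{eq:valid}) applies.
\end{proof}

\begin{theorem}\label{thm:cons}
For a ground balanced definition, and in particular for a ground
stratified one, \G\ is consistent.
\end{theorem}
\begin{proof}
Take the frame with a single world $w$, with $\Sigma_w$ empty and with
$w\lhd X$ only if $w\in X$. Let $L_0$ be empty, and let $U_0$ contain all
closed atoms except the guard atoms that are not true. Induction on a
guard formula shows that it is true if it is forced under valuations
contained in $U_0$. This gives (B2), and also (B1), since guard predicates
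have guard formulas as bodies. Condition (B3) is trivial because no guard
predicate is co-inductive. By Lemmas~\ref{lem:fix} and~\ref{lem:sound},
there is a valuation under which all derivable sequents are valid, and $w$
does not force $\bot$.
\end{proof}

\section{The limits of cut-elimination}\label{sec:limits}

In this section we describe derivations informally, using cut freely. We
write $\equiv$ for implication in both directions.

\subsection{Ground stratification does not suffice}

Let $F\,x$ be a first-order term, other than $x$, whose only variable is
$x$ and whose type is that of $x$. Let \pr{inf} be the plain predicate
with the single clause
\[
\pr{inf}\ (F\,X)\triangleq\pr{inf}\ X.
\]
The hypothesis $\pr{inf}\ x$ describes $x$ as an infinite term.

\begin{lemma}\label{lem:yablo}
Let $Q\,x\,n$ be a formula without nominal constants whose free variables
are among $x$ and $n$, and let $R\,x$ be
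$\forall n.\,\pr{nat}\ n\supset\neg Q\,x\,n$. Suppose that
\[
Q\,(F\,x)\,z\equiv R\,x\qquad\mbox{and}\qquad
\neg Q\,(F\,x)\,(s\,n)\equiv\neg Q\,x\,n
\]
are derivable from $\pr{inf}\ x$. Then $x:\pr{inf}\ x\vdash\bot$ is
derivable, but not without cut.
\end{lemma}
\begin{proof}
We first derive
\begin{equation}\label{eq:yablo}
x:\pr{inf}\ x,\ R\,(F\,x)\vdash\bot.
\end{equation}
Using $R\,(F\,x)$ at successors, the second equivalence gives $R\,x$. The
first then gives $Q\,(F\,x)\,z$, which contradicts $R\,(F\,x)$ at $z$.

Next we use induction on \pr{nat} with the invariant
$\lambda n.\forall x.\,\pr{inf}\ x\supset\neg Q\,x\,n$. In the base case,
two uses of $\defL$ replace $x$ by $F\,(F\,x')$ and provide
$\pr{inf}\ (F\,x')$ and $\pr{inf}\ x'$. Then $Q\,(F\,(F\,x'))\,z$ gives
$R\,(F\,x')$, contradicting (\ref{eq:yablo}). In the step, $\defL$
replaces $x$ by $F\,x'$ and provides $\pr{inf}\ x'$. The induction
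hypothesis gives $\neg Q\,x'\,n$, and hence $\neg Q\,(F\,x')\,(s\,n)$. We
have thus derived $\forall x.\,\pr{inf}\ x\supset R\,x$.

Finally, $\defL$ turns $\pr{inf}\ x$ into $\pr{inf}\ (F\,x')$ and
$\pr{inf}\ x'$. The first of these gives $R\,(F\,x')$, and
(\ref{eq:yablo}) gives $\bot$.

Now consider the sequents $x:\Gamma\vdash\bot$ in which $\Gamma$ consists
of atoms $\pr{inf}\ (F^k\,x)$. The only rule other than cut that can
conclude such a sequent is $\defL$, and its premise for the substitution
$[F\,x/x]$ has the same form. As derivations are well-founded, none of
these sequents has a cut-free derivation.
\end{proof}

\begin{theorem}\label{thm:counter}
There is a finite, first-order, ground stratified definition for which cut
cannot be eliminated.
\end{theorem}
\begin{proof}
Take $F\,x=s\,x$, and add to the clauses for \pr{nat} and \pr{inf} the
plain clauses
\[
y\ (s\,X)\ z\ \triangleq\ \forall n.\,\pr{nat}\ n\supset\neg\,y\ X\ n,
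\qquad\quad
y\ (s\,X)\ (s\,M)\ \triangleq\ y\ X\ M.
\]
Give \pr{nat} and \pr{inf} level $0$, and let $\lvl(y\ t\ u)$ be the number
of leading occurrences of $s$ in $t$. This is a ground stratification.
Lemma~\ref{lem:yablo} applies with $Q=y$, its hypotheses being immediate
from $\defL$ and $\defR$.
\end{proof}

The argument uses only first-order case analysis and natural number
induction, so it applies equally to the logics of
\cite{Tiu12,GN25,Guermond26}.

\subsection{Balance is exact}

Criteria based on levels examine which atoms depend on which, and with
what sign. The next notion compares two definitions over the same terms in
just this respect. It allows predicates to be copied, arguments to be
added and connectives to be changed.

\begin{defn}
A definition $\D'$ is \emph{subordinate} to $\D$ if, for each $\Sigma$,
there is a map $\varphi$ from the non-guard atoms of $\D'$ over $\Sigma$ to
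the atoms of $\D$ over $\Sigma$ such that
$\varphi(A\theta)=\varphi(A)\theta$, and such that every edge
$A\to^\epsilon A'$ between non-guard atoms of $\D'$ gives
$\varphi(A)\Rightarrow^\epsilon\varphi(A')$ in $\D$.
\end{defn}

\begin{theorem}\label{thm:exact}
Let $\D$ be any definition.
\begin{enumerate}
\item[(a)] $\D$ is balanced if and only if cut can be eliminated for every
definition subordinate to $\D$.
\item[(b)] $\D$ is ground balanced if and only if \G\ is consistent for
every definition subordinate to $\D$.
\end{enumerate}
\end{theorem}
\begin{proof}
Edges from guard atoms are positive and lead to guard atoms. Hence no
guard atom occurs in a descent or on the paths that witness its forks, and
$\varphi$ takes a descent of $\D'$ to a descent of $\D$ with the same
signatures. The forward implications therefore follow from
Theorems~\ref{thm:cut} and~\ref{thm:cons}.

\emph{The converse of (a).} Let $(A_i,\theta_i)$ be a descent of $\D$, and
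let $\vec x_i$ list $\Sigma_i$. Define $\D'$ by the following plain
clauses, for all $i<j$:
\begin{align*}
r_i\ (\vec x_i\theta_i)\ \vec x_{i+1}&\triangleq\top,\\
q_i\ \vec x&\triangleq\exists\vec u.\ r_i\,\vec x\,\vec u\land q_{i+1}\,\vec u,\\
y_i\ \vec x&\triangleq\exists\vec u.\ R_{ij}\,\vec x\,\vec u\land
 (q_j\,\vec u\land\neg\,y_j\,\vec u).
\end{align*}
In the first clause, the nominal constants of $\theta_i$ are bound by
$\nabla$ in the head. The predicates $r_i$ are the guards. The guard
formula $R_{ij}\,\vec x\,\vec u$ is $r_i\,\vec x\,\vec u$ if $j=i+1$, and is
$\exists\vec v.\,r_i\,\vec x\,\vec v\land R_{i+1,j}\,\vec v\,\vec u$
otherwise.

Let $\varphi$ send both $q_i\,\vec t$ and $y_i\,\vec t$ to $A_i\tau$, where
$\tau$ is the substitution of $\vec t$ for $\vec x_i$. This map commutes
with substitution. If $r_i\,\vec t\,\vec u$ is true, it is an instance of
the head of its clause under some $\sigma$. Then
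$\varphi(q_i\,\vec t)=A_i\theta_i\sigma$ and
$\varphi(q_{i+1}\,\vec u)=A_{i+1}\sigma$, and the first of these forks to
the second. Since forks compose, the truth of $R_{ij}\,\vec t\,\vec u$
implies $\varphi(q_i\,\vec t)\fork\varphi(q_j\,\vec u)$. Every edge between
non-guard atoms lies under such a true guard, so $\D'$ is subordinate to
$\D$.

For every $i$ we can derive
\begin{equation}\label{eq:dual}
\vec x:q_i\,\vec x,\ \neg\,y_i\,\vec x\vdash\bot.
\end{equation}
From $q_i\,\vec x$ we obtain $\vec u$ with $r_i\,\vec x\,\vec u$ and
$q_{i+1}\,\vec u$. Assume $y_{i+1}\,\vec u$. Each case of $\defL$ provides
$j>i+1$ and $\vec v$ with $R_{i+1,j}\,\vec u\,\vec v$, $q_j\,\vec v$ and
$\neg\,y_j\,\vec v$. Then $R_{ij}\,\vec x\,\vec v$ holds, so $y_i\,\vec x$
follows, a contradiction. Hence $\neg\,y_{i+1}\,\vec u$, and the clause
with $j=i+1$ gives $y_i\,\vec x$ after all. This proves (\ref{eq:dual}).
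Each case of $\defL$ on $y_0\,\vec x$ contradicts (\ref{eq:dual}) for some
$j$, so $\neg\,y_0\,\vec x$ is derivable. Cutting this against
(\ref{eq:dual}) yields $\vec x_0:q_0\,\vec x_0\vdash\bot$.

A cut-free derivation of this sequent would mention no $y_i$. It would be
a derivation for the definition that consists of the clauses for the $r_i$
and $q_i$ alone, and we show that this is impossible. Take the frame whose
worlds are the natural numbers, with signatures $\Sigma_n$, with
$\theta_{n,n+1}=\theta_n$, and with $n\lhd X$ whenever $X$ is nonempty. No
world forces $\bot$. Let $Z$ be the closure of the set consisting of the
positions $(n,(q_i\,\vec x_i)\theta_{in})$ with $i\le n$ and the positions
that carry true guard atoms. For $m>i$, the atom
$(q_i\,\vec x_i)\theta_{im}$ unfolds to an existential formula that has the
instance
\[
\bigl(r_i\ (\vec x_i\theta_i)\ \vec x_{i+1}\land
q_{i+1}\,\vec x_{i+1}\bigr)\theta_{i+1,m},
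\]
and $m$ forces both conjuncts under $Z$. Hence $Z\subseteq\Phi(Z,Z)$. The
bodies contain no implications, so $I\mapsto\Phi(I,I)$ is monotone and has
a fixed point $I\supseteq Z$. The world $0$ forces $q_0\,\vec x_0$ under
$I$. The sequent is therefore not valid, and by Lemma~\ref{lem:sound} it is
not derivable from these clauses.

\emph{The converse of (b).} Given a descent of closed atoms, take the
propositional clauses $y_i\triangleq\neg\,y_j$ for all $i<j$, and put
$\varphi(y_i)=A_i$. This definition is subordinate to $\D$. The derivation
above, with the $q_i$ and $r_i$ omitted, gives $\neg\,y_i\vdash\bot$ for
every $i$, then $\vdash\neg\,y_0$, and so $\vdash\bot$.
\end{proof}

\begin{cor}
Among the classes of definitions that are closed under subordination, the
balanced definitions form the largest with cut-elimination, and the ground
balanced definitions form the largest on which \G\ is consistent.
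\end{cor}

The witnesses in Theorem~\ref{thm:exact} have infinitely many clauses, as
\G\ permits, and the theorem does not say that cut-elimination fails for
each unbalanced definition. For individual definitions there can be no
effective characterization. Given a Turing machine, write inductive Horn
guards for which \pr{halts} is true just when the machine halts, and add
$p\triangleq\pr{halts}\land\neg p$. If the machine does not halt, there is
no negative edge and Theorem~\ref{thm:cut} applies. If it halts, then
$\vdash\bot$ is derivable, necessarily with cut. So the finite definitions
with cut-elimination are not recursively enumerable.

\section{Examples}\label{sec:examples}

\paragraph{Even recursion}
Suppose that there are finitely many predicates. Draw a signed edge from
$p$ to $q$ for each occurrence of $q$ in a body for $p$. If no cycle has an
odd number of negative edges, the definition is balanced, because a
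descent would repeat a predicate and so produce such a cycle. This
decidable test accepts the following description of a game, in which
$m_1$ and $m_2$ are given move relations:
\[
\pr{win}_1\ X\triangleq\exists u.\ m_1\ X\ u\land\neg\,\pr{win}_2\ u,\qquad
\pr{win}_2\ X\triangleq\exists u.\ m_2\ X\ u\land\neg\,\pr{win}_1\ u.
\]
These clauses are not ground stratified.

Odd cycles among predicates can also be harmless. For Tiu's clauses
$\pr{ev}\ z\triangleq\top$ and $\pr{ev}\ (s\,X)\triangleq\neg\,\pr{ev}\ X$,
the length of a path is determined by its endpoints. There are no forks,
and cut can be eliminated. The same holds for
$p\ X\triangleq\neg\,p\ (s\,X)$, which has no ground stratification.

\paragraph{Logical relations}
Let $b$ be the base type of an object language, and let \pr{ty} be the
inductive guard with clauses $\pr{ty}\ b\triangleq\top$ and
$\pr{ty}\ (\pr{arr}\ A\ B)\triangleq\pr{ty}\ A\land\pr{ty}\ B$. Replace
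(\ref{eq:red}) by
\[
\pr{red}\ (\pr{arr}\ A\ B)\ E\ \triangleq\ \pr{ty}\ (\pr{arr}\ A\ B)\land
\forall u.\ \pr{red}\ A\ u\supset\pr{red}\ B\ (E\ap u),
\]
and define $\pr{red}\ b\ E$ in terms of any strictly stratified predicates
that do not mention \pr{red}, such as strong normalizability. Let the level
of $\pr{red}\ A\ E$ be a sufficiently large constant plus the number of
arrows in $A$. A true instance of \pr{ty} is closed, so
Lemma~\ref{lem:strat} shows that the definition is balanced. Tait's
argument proceeds by induction on \pr{ty}, so the guard is at hand where it
is needed. In the same way, any ground stratified definition becomes
balanced once guards force the arguments that determine its levels to be
closed.

The guard cannot in general be dropped. Take (\ref{eq:red}) as it stands,
together with the following clauses, in which \pr{num}, \pr{neg} and $k$
are new term constructors and $\ap$ associates to the left:
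\begin{align*}
\pr{red}\ b\ E&\triangleq\neg\,\pr{bad}\ E,&
\pr{bad}\ (\pr{num}\ z\ap\pr{num}\ M\ap k)&\triangleq\pr{nat}\ M,\\
\pr{bad}\ (\pr{neg}\ M\ap\pr{num}\ M)&\triangleq\top,&
\pr{bad}\ (\pr{num}\ (s\,M)\ap k\ap\pr{neg}\ M)&\triangleq\top.
\end{align*}
Let $F\,x$ be $\pr{arr}\ x\ (\pr{arr}\ (\pr{arr}\ x\ b)\ b)$, add the
corresponding clause for \pr{inf}, and let $Q\,x\,n$ be
$\pr{red}\ x\ (\pr{num}\ n)$. The definition is ground stratified. Neither
$k\ap u$ nor $k\ap u\ap v$ matches a clause for \pr{bad}. Hence
$\pr{red}\ (\pr{arr}\ x\ b)\ k$ is derivable, and $\pr{red}\ x\ k$ is
derivable from $\pr{inf}\ x$. Unfolding now gives, under $\pr{inf}\ x$,
\[
\pr{red}\ (\pr{arr}\ x\ b)\ (\pr{neg}\ n)\equiv\neg Q\,x\,n,\qquad
Q\,(F\,x)\,z\equiv R\,x,\qquad
Q\,(F\,x)\,(s\,n)\equiv\neg\neg Q\,x\,n.
\]
By Lemma~\ref{lem:yablo}, cut cannot be eliminated.

\paragraph{Step-indexed relations}
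Let \pr{lt} be the inductive guard with clauses
$\pr{lt}\ z\ (s\,K)\triangleq\top$ and
$\pr{lt}\ (s\,J)\ (s\,K)\triangleq\pr{lt}\ J\ K$. Consider a clause
\[
\pr{val}\ K\ A\ E\ \triangleq\ \forall j.\ \pr{lt}\ j\ K\supset B,
\]
where \pr{val} may occur in $B$ with either sign and at any type, but
always with first argument $j$. Suppose that the other predicates do not
mention \pr{val} and are strictly stratified with levels below some
$m<\omega$. If $\pr{lt}\ t\ u$ is true, then $t$ is a numeral, and it is
smaller than $u$ if $u$ is also a numeral. We obtain a measure by giving
$\pr{val}\ u\ A\ E$ the value $m+n$ if $u$ is the numeral $n$, and the
value $\omega$ otherwise. Cut can therefore be eliminated. When \pr{val}
occurs negatively with $A$ and $E$ unchanged, this clause is not ground
stratified, since levels take no account of the guard.

\section{Related work}

\parag{Stratified definitions}
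The closest cut-elimination theorems are those of \cite{GMN08,GMN11}, which
build on \cite{MM00} and on the treatment of induction and co-induction by
Tiu and Momigliano \cite{TM12}. Those proofs give reduction procedures,
which ours does not. Theorem~\ref{thm:cons} supplies the extension to
co-induction and nominal abstraction called for in \cite{Guermond26}.
Guermond and Nadathur \cite{GN25} show that replacing a negative occurrence
by an induction invariant can be inconsistent; our requirement that marked
occurrences be positive excludes their example. In \cite{GN26} they propose
an induction rule for predicates that are only ground stratified. Unmarked
occurrences serve a similar purpose here, but we do not claim that the two
rules coincide.

\parag{Signed dependencies in logic programming}
The use of signs in place of levels is due to Kunen \cite{Kunen89}, Sato
\cite{Sato90} and Fages \cite{Fages94}. For normal logic programs without
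guards, ground balance is essentially order-consistency. The one-world case
of Lemma~\ref{lem:fix} is a form of the known existence of models for such
programs, and the idea of refining a partial model on a signed part of the
graph comes from that work. Papadimitriou and Yannakakis \cite{PY97}
characterize the finite dependency patterns that guarantee a fixed point by
the absence of odd cycles, a precedent for Theorem~\ref{thm:exact}. St\"ark
\cite{Stark94} studies a cut property for completed programs in classical
logic. What we add is the treatment of instantiation, which separates
cut-elimination from consistency, and a construction that works for
intuitionistic logic with generic judgments, induction and co-induction.

\parag{Semantic proofs and paradoxes}
Bounding the meaning of a formula by cut-free provability goes back to
Sch\"utte \cite{Schutte60}, and our covering relation is in the style of
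Okada \cite{Okada02}. Brotherston and Simpson \cite{BS11} use the semantic
method for inductive definitions. The simulation of cuts by rules with
arbitrary formula parameters is studied in \cite{BBK09}. Our treatment of
inductive guards relies on it, and a cut-free derivation in \G\ may, as in
\cite{GMN08}, contain arbitrary invariants. The counterexamples adapt the
paradoxes of Yablo \cite{Yablo93} and Visser \cite{Visser89}, in the
disjunctive form discussed by Sorensen \cite{Sorensen98} in the case of
Theorem~\ref{thm:exact}.

\parag{Other treatments of non-monotone recursion}
Baelde and Nadathur \cite{BN12} treat clauses like (\ref{eq:red}) as
rewrite rules and prove strong normalization for a natural deduction
calculus. There is no case analysis on such predicates, and their equality
rule suspends a form of cut, so their result does not conflict with
Theorem~\ref{thm:counter}. Van den Eede and Denecker \cite{VD26} give a
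classical sequent calculus for non-monotone inductive definitions, with
cut-elimination for positive definitions and a restricted form of it for
stratified ones. Their rules differ from those of \G, and our results do
not address that calculus.

\section{Future work}

Our proof of Theorem~\ref{thm:cut} uses Zorn's lemma and shows only that a
cut-free derivation exists. It would be useful to have a terminating set of
reductions, at least for definitions with a measure. The counterexample in
Theorem~\ref{thm:counter} uses induction in an essential step, and we do
not know whether ground stratification gives cut-elimination for finite
first-order definitions when induction and co-induction are removed.
Finally, the parity test and the guarded forms of
Section~\ref{sec:examples} can be checked mechanically, and they could
serve as acceptance criteria for definitions in the Abella system.

\end{document}
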